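\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\KB}{\mathrm{KB}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gen}{\mathcal S}

\title{Virtual braids, permutations and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\VB_n$ for the virtual braid group and $\Sym_n$ for the symmetric group.
For $n\ge5$ and $2\le m\le n$, Bellingeri and Paris classified the homomorphisms
$\VB_n\to\Sym_m$, $\Sym_n\to\VB_m$ and $\VB_n\to\VB_m$. We give a short proof of
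the whole classification, based on the fixed point property for finite groups
acting on trees and an induction on the number of strands. The computation of
$\Out(\VB_n)$ and the Hopf and co-Hopf properties follow.
\end{abstract}

\maketitle

\section{Introduction}

Permutation representations have long served to control maps between braid
groups. Artin \cite{Artin} studied the homomorphisms from the braid group $B_n$
to the symmetric group $\Sym_n$, and Dyer--Grossman \cite{DG} relied on his
results to compute $\Out(B_n)$.

For Kauffman's virtual braid groups $\VB_n$ \cite{Kauffman}, the corresponding
questions were answered by Bellingeri--Paris \cite{BP}. Given $n\ge5$ and
$2\le m\le n$, they list the homomorphisms
\begin{itemize}
\item[(1)] from $\VB_n$ to $\Sym_m$,
\item[(2)] from $\Sym_n$ to $\VB_m$,
\item[(3)] from $\VB_n$ to $\VB_m$.
\end{itemize}
To our knowledge theirs is the only proof in the literature. Its method has since
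been adapted to virtual twin groups by Naik--Nanda--Singh \cite{NNS}. The purpose
of this paper is to prove the same three theorems more simply.

The group $\VB_n$ is a semi-direct product $\KB_n\rtimes\Sym_n$, where $\KB_n$ is
an Artin group, and the main difficulty is to show that all sections of
$\VB_n\to\Sym_n$ are conjugate. In \cite{BP} a section is normalized one Coxeter
generator at a time. The Coxeter relations become equations in $\KB_n$ with two
and six terms. These are solved in \cite[Section~3]{BP} by normal form
computations in amalgamated products, followed by a series of inductions on sets
of generators.

We bypass both equations. One fixed point argument on a tree
(Lemma~\ref{lem:tree}) shows that the image of a point stabilizer of $\Sym_n$
under a section can be conjugated into a copy of $\VB_{n-1}$. By induction, each
of the $n$ point stabilizers then has a conjugating element of its own. Comparing
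\emph{three} of these elements shows at once that they coincide
(Proposition~\ref{prop:section}). The same fixed point argument gives all the
centralizers we need. It then remains to find the image of one classical
generator. For this step \cite{BP} appeals to the solution of the Tits conjecture
\cite{CP}, which we replace by a product of $2\times2$ matrices.

We keep from \cite{BP} the use of $\KB_n$ and its amalgam decompositions, the plan
of treating the symmetric group first, and the passage to a free product on three
strands. Our intermediate statements have counterparts there, but we use no result
proved in that paper. The fixed point technique is classical (see Serre
\cite{Serre}). Gavazzi--Martin \cite{GM} recently used fixed points in CAT(0)
complexes to classify the finite subgroups of locally reducible virtual Artin
groups, a class which excludes $\VB_n$ for $n\ge4$. For related cube complexes see
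Godelle--Paris \cite{GP} and G\'alvez Mateos--Paris \cite{GMP}. No such complex is
needed here. Apart from standard facts on trees, symmetric groups and (affine)
braid groups, we quote only the presentation of $\KB_n$ and van der Lek's theorem.

Section~\ref{sec:def} contains the statements and the deduction of the
corollaries. Section~\ref{sec:prelim} contains the fixed point lemma and the facts
on $\KB_n$ that we need. The theorems are proved in Sections~\ref{sec:SV},
\ref{sec:VV} and~\ref{sec:VS}.

\section{Definitions and statements}\label{sec:def}

The \emph{virtual braid group} $\VB_n$ has generators $\sigma_i,\tau_i$
($1\le i\le n-1$), subject to $\tau_i^2=1$ and
\begin{gather*}
\sigma_i\sigma_j=\sigma_j\sigma_i,\quad \tau_i\tau_j=\tau_j\tau_i,\quad
\tau_i\sigma_j=\sigma_j\tau_i\qquad(|i-j|\ge2),\\
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j,\quad
\tau_i\tau_j\tau_i=\tau_j\tau_i\tau_j,\quad
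\tau_i\tau_j\sigma_i=\sigma_j\tau_i\tau_j\qquad(|i-j|=1).
\end{gather*}
In particular
\begin{equation}\label{eq:shift}
\sigma_{i+1}=(\tau_i\tau_{i+1})\,\sigma_i\,(\tau_i\tau_{i+1})^{-1},
\end{equation}
so $\sigma_1$ and the $\tau_i$ generate $\VB_n$.

Put $s_i=(i,i+1)\in\Sym_n$. Define $\iota:\Sym_n\to\VB_n$ and
$\pi_K,\pi_P:\VB_n\to\Sym_n$ by
\[
\iota(s_i)=\tau_i,\qquad \pi_K(\tau_i)=\pi_P(\tau_i)=\pi_P(\sigma_i)=s_i,\qquad
\pi_K(\sigma_i)=1.
\]
The kernels of $\pi_K$ and $\pi_P$ are written $\KB_n$ and $\VP_n$. Since
$\pi_K\circ\iota=\id$, we have $\VB_n=\KB_n\rtimes\Sym_n$. Let $\zeta_1,\zeta_2$
be the commuting involutions of $\VB_n$ which fix every $\tau_i$ and satisfy
$\zeta_1(\sigma_i)=\tau_i\sigma_i\tau_i$ and $\zeta_2(\sigma_i)=\sigma_i^{-1}$.
Finally, fix any non-inner automorphism $\nu_6$ of $\Sym_6$.

A homomorphism is \emph{Abelian} if its image is. Two homomorphisms are
\emph{conjugate} if they differ by an inner automorphism of the target. The
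following three theorems are the main results of \cite{BP}.

\begin{thm}\label{thm:VS}
Suppose $n\ge5$ and $2\le m\le n$. If a homomorphism $\VB_n\to\Sym_m$ is not
Abelian, then $m=n$ and it is conjugate to
\begin{itemize}
\item[(1)] $\pi_K$ or $\pi_P$, or
\item[(2)] $\nu_6\circ\pi_K$ or $\nu_6\circ\pi_P$, with $n=6$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:SV}
Suppose $n\ge5$ and $2\le m\le n$. If a homomorphism $\Sym_n\to\VB_m$ is not
Abelian, then $m=n$ and it is conjugate to
\begin{itemize}
\item[(1)] $\iota$, or
\item[(2)] $\iota\circ\nu_6$, with $n=6$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:VV}
Suppose $n\ge5$ and $2\le m\le n$. If a homomorphism $\VB_n\to\VB_m$ is not
Abelian, then $m=n$ and it is conjugate to
\begin{itemize}
\item[(1)] $\iota\circ\pi_K$ or $\iota\circ\pi_P$, or
\item[(2)] $\iota\circ\nu_6\circ\pi_K$ or $\iota\circ\nu_6\circ\pi_P$, with
$n=6$, or
\item[(3)] one of $\id$, $\zeta_1$, $\zeta_2$, $\zeta_1\circ\zeta_2$.
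\end{itemize}
\end{thm}

We also recover the corollaries drawn in \cite{BP}. They require one more lemma,
proved in Section~\ref{sec:prelim}.

\begin{lem}\label{lem:outer}
For $n\ge5$, none of $\zeta_1$, $\zeta_2$, $\zeta_1\circ\zeta_2$ is inner.
\end{lem}

\begin{corl}
For $n\ge5$ the group $\VB_n$ is Hopfian and co-Hopfian, the classes of $\zeta_1$
and $\zeta_2$ generate $\Out(\VB_n)\cong\Z/2\Z\times\Z/2\Z$, and the subgroups
$\KB_n$ and $\VP_n$ are characteristic.
\end{corl}

\begin{proof}
As $\VB_n$ is infinite and non-Abelian, an endomorphism with finite or Abelian
image is neither injective nor surjective. By Theorem~\ref{thm:VV}, an injective
or surjective endomorphism is therefore conjugate to one of the automorphisms in
(3). These lie in four different outer classes by Lemma~\ref{lem:outer}, and each
such $\zeta$ satisfies $\pi_K\circ\zeta=\pi_K$ and $\pi_P\circ\zeta=\pi_P$.
\end{proof}

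\section{Preliminaries}\label{sec:prelim}

From now on we identify $\Sym_n$ with $\iota(\Sym_n)$. We put
$[n]=\{1,\dots,n\}$. For $I\subset[n]$, we write $\Sym(I)$ for the group of
permutations fixing every point outside $I$. The following presentation is due to
Rabenda.

\begin{prop}[{see \cite[Proposition 17]{BB}}]\label{prop:pres}
For $n\ge2$ there are elements $\delta_{i,j}\in\KB_n$, indexed by the ordered
pairs of distinct points of $[n]$, such that $\delta_{1,2}=\sigma_1$ and
$w\,\delta_{i,j}\,w^{-1}=\delta_{w(i),w(j)}$ for $w\in\Sym_n$. The set $\Gen$ of
these elements generates $\KB_n$, with defining relations
\[
\delta_{i,j}\delta_{k,l}=\delta_{k,l}\delta_{i,j},\qquad
\delta_{i,j}\delta_{j,k}\delta_{i,j}=\delta_{j,k}\delta_{i,j}\delta_{j,k},
\]
where different letters stand for different indices.
\end{prop}

Call two distinct generators \emph{unlinked} if no defining relation involves both
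of them. Thus the generators unlinked with $\delta_{i,j}$ are
\[
\delta_{j,i},\qquad \delta_{i,k},\qquad \delta_{k,j}\qquad(k\ne i,j).
\]
For $X\subset\Gen$ let $K[X]$ be the subgroup generated by $X$. Since $\KB_n$ is
an Artin group, the following theorem applies to it.

\begin{thm}[van der Lek \cite{Lek}; see also {\cite[Theorem 2.5]{GP}}]
\label{thm:lek}
The group $K[X]$ is presented by the generators $X$ and those defining relations
which involve only elements of $X$. Moreover $K[X]\cap K[Y]=K[X\cap Y]$ for all
$X,Y\subset\Gen$.
\end{thm}

For example, $F_{i,j}=K[\{\delta_{i,j},\delta_{j,i}\}]$ is free of rank two, and
$F_{i,j}\cap F_{k,l}=\{1\}$ unless $\{i,j\}=\{k,l\}$.

A \emph{splitting} of $X\subset\Gen$ is a decomposition
$X=Y\sqcup C_1\sqcup\dots\sqcup C_r$, with $r\ge2$ non-empty \emph{blocks} $C_i$,
such that generators from different blocks are unlinked. Comparing presentations
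shows that $K[X]$ is then the product of the groups $K[Y\cup C_i]$ amalgamated
along $K[Y]$. For $n=3$ there is a splitting of $\Gen$ with $Y=\emptyset$ and
\begin{equation}\label{eq:blocks}
C_1=\{\delta_{1,2},\delta_{2,3},\delta_{3,1}\},\qquad
C_2=\{\delta_{2,1},\delta_{3,2},\delta_{1,3}\}.
\end{equation}
Even permutations preserve these two blocks and odd ones exchange them.

For $P\le\Sym_n$, a \emph{section} over $P$ is a homomorphism
$\varphi:P\to\VB_n$ with $\pi_K(\varphi(w))=w$ for all $w\in P$. Conjugating a
section by an element of $\KB_n$ gives a section.

\begin{lem}\label{lem:tree}
Let $X=Y\sqcup C_1\sqcup\dots\sqcup C_r$ be a splitting. Suppose that
$P\le\Sym_n$ preserves $Y$ and permutes the blocks transitively.
\begin{itemize}
\item[(1)] For every section $\varphi:P\to K[X]\rtimes P$ there is
$\alpha\in K[X]$ such that $\alpha^{-1}\varphi(P)\,\alpha\subset K[Y]\rtimes P$.
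\item[(2)] Every element of $K[X]$ which centralizes $P$ belongs to $K[Y]$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the Bass--Serre tree of the amalgam \cite[Chapter~I, \S4]{Serre}. Its
vertices are the cosets $\alpha K[Y]$, of type $0$, and the cosets
$\alpha K[Y\cup C_i]$, of type $i$, where $\alpha\in K[X]$ and $1\le i\le r$. Its
edges join $\alpha K[Y]$ to $\alpha K[Y\cup C_i]$. The group $K[X]\rtimes P$ acts
on this tree by
\[
(\beta w)\cdot\alpha K[Z]=\beta\,(w\alpha w^{-1})\,K[w(Z)]
\qquad(\beta\in K[X],\ w\in P).
\]
The action preserves type $0$, so it inverts no edge. The stabilizer of the vertex
$o=K[Y]$ is $K[Y]\rtimes P$.

The group $\varphi(P)$ is finite, so its fixed vertices span a non-empty subtree
\cite[Chapter~I, \S6]{Serre}. It permutes the types $1,\dots,r$ transitively, so
this subtree has no vertex of non-zero type, and hence no edge. Thus $\varphi(P)$
fixes exactly one vertex, of the form $\alpha\cdot o$ with $\alpha\in K[X]$. This
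proves (1). In particular $o$ is the only vertex fixed by $P$. If $\alpha\in K[X]$
centralizes $P$, then $P$ also fixes $\alpha\cdot o$, whence $\alpha\in K[Y]$.
\end{proof}

We use the following classical facts on symmetric groups
\cite[Chapters 3 and 7]{Rotman}. For $n\ge5$ the only normal subgroups of $\Sym_n$
are $\{1\}$, the alternating group $\Alt_n$, and $\Sym_n$. Every automorphism of
$\Sym_n$ is conjugate to $\id$ or, when $n=6$, to $\nu_6$. The automorphism
$\nu_6$ exchanges the transpositions with the products of three disjoint
transpositions.

\begin{lem}\label{lem:cent}
Let $\alpha\in\KB_n$.
\begin{itemize}
\item[(1)] If $n\ge4$, $i\ne j$, and $\alpha$ centralizes
$\Sym([n]\setminus\{i,j\})$, then $\alpha\in F_{i,j}$.
\item[(2)] If $n=6$ and $\alpha$ centralizes $\nu_6(\Sym(\{3,4,5,6\}))$, then
$\alpha=1$.
\end{itemize}
\end{lem}

\begin{proof}
Say that $\delta\in\Gen$ is \emph{excluded} if $\alpha$ commutes with an
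involution $w\in\Sym_n$ such that $\delta$ and $w(\delta)$ are unlinked. In that
case Lemma~\ref{lem:tree}\,(2), with $X=\Gen$, $P=\langle w\rangle$ and blocks
$\{\delta\}$, $\{w(\delta)\}$, gives $\alpha\in K[\Gen\setminus\{\delta\}]$. By
Theorem~\ref{thm:lek}, $\alpha$ lies in the subgroup generated by the generators
which are not excluded.

(1) A generator $\delta\neq\delta_{i,j},\delta_{j,i}$ has an index $k\ne i,j$.
Choose $k'\ne i,j,k$. The transposition $(k,k')$ either swaps the two indices of
$\delta$ or changes just one of them. Either way $\delta$ is excluded.

(2) Let $i\ne j$. Then $\nu_6^{-1}((i,j))$ is a product of three disjoint
transpositions, and one of these, say $t$, lies in $\Sym(\{3,4,5,6\})$. The
involution $\nu_6(t)$ commutes with $(i,j)$ and has no fixed point, so it swaps
$i$ and $j$. Hence every $\delta_{i,j}$ is excluded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
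Suppose that one of the three maps is conjugation by $\gamma$. Then $\gamma$
centralizes $\Sym_n$. Since $\Sym_n$ has trivial center, $\gamma\in\KB_n$, and
Lemma~\ref{lem:cent} gives $\gamma\in F_{1,2}\cap F_{1,3}=\{1\}$. But the three
maps send $\delta_{1,2}$ to $\delta_{2,1}$, $\delta_{1,2}^{-1}$ and
$\delta_{2,1}^{-1}$ respectively, so none is the identity.
\end{proof}

The next result serves only in the Abelian case. It is known, and we include a
direct argument.

\begin{prop}[Godelle--Paris \cite{GP}]\label{prop:tf}
The group $\KB_n$ is torsion-free.
\end{prop}

\begin{proof}
Otherwise take $X\subset\Gen$ minimal such that $K[X]$ has torsion. An element of
finite order in an amalgam is conjugate into a factor, so $X$ has no splitting,
and therefore no unlinked pair. Drawing $\delta_{i,j}$ as an arrow from $i$ to
$j$, we see that $X$ is a disjoint union of directed paths and directed cycles of
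length at least $3$. Thus $K[X]$ is a direct product of braid groups and of Artin
groups of affine type $\widetilde A$. The latter embed in braid groups \cite{KP},
and braid groups are torsion-free, a contradiction.
\end{proof}

\section{From symmetric groups to virtual braid groups}\label{sec:SV}

The following statement corresponds to \cite[Lemma 5.1]{BP}.

\begin{prop}\label{prop:section}
Let $n\ge3$ and let $\varphi$ be a section over $\Sym_n$. Then there is
$\alpha\in\KB_n$ such that $\varphi(w)=\alpha w\alpha^{-1}$ for all $w\in\Sym_n$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=3$, Lemma~\ref{lem:tree}\,(1) and the splitting
\eqref{eq:blocks} give $\alpha\in\KB_3$ with
$\alpha^{-1}\varphi(\Sym_3)\,\alpha\subset\Sym_3$. Applying $\pi_K$ shows that
$\alpha^{-1}\varphi(w)\,\alpha=w$ for all $w$.

Let $n\ge4$. Fix $k\in[n]$, and put $I=[n]\setminus\{k\}$ and $P_k=\Sym(I)$. Apply
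Lemma~\ref{lem:tree}\,(1) to $\varphi|_{P_k}$, with $X=\Gen$ and the blocks
$\{\delta_{i,k}\}$, $i\in I$. Apply it again to the conjugated section, with $X$
the set of remaining generators and the blocks $\{\delta_{k,i}\}$, $i\in I$. This
conjugates $\varphi(P_k)$, by an element of $\KB_n$, into
\[
K[\{\delta_{i,j}\mid i,j\in I\}]\rtimes\Sym(I).
\]
By Theorem~\ref{thm:lek}, renumbering $I$ identifies this semi-direct product with
$\KB_{n-1}\rtimes\Sym_{n-1}$. The inductive hypothesis now provides
$\alpha_k\in\KB_n$ such that
\[
\varphi(w)=\alpha_k\,w\,\alpha_k^{-1}\qquad\text{for all }w\in P_k.
\]

For $i\ne j$ the element $\alpha_i^{-1}\alpha_j$ centralizes
$P_i\cap P_j=\Sym([n]\setminus\{i,j\})$, so it belongs to $F_{i,j}$ by
Lemma~\ref{lem:cent}\,(1). Hence, by Theorem~\ref{thm:lek},
\[
\alpha_1^{-1}\alpha_2=(\alpha_1^{-1}\alpha_3)(\alpha_3^{-1}\alpha_2)
\in F_{1,2}\cap\langle F_{1,3},F_{3,2}\rangle=\{1\}.
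\]
Since $P_1$ and $P_2$ generate $\Sym_n$, we can take $\alpha=\alpha_1=\alpha_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SV}]
Let $\varphi:\Sym_n\to\VB_m$ be a homomorphism and put
$\theta=\pi_K\circ\varphi$. If $\theta$ is not injective, then $\varphi(\Alt_n)$
is a finite subgroup of $\KB_m$. It is trivial by Proposition~\ref{prop:tf}, so
$\varphi$ is Abelian. If $\theta$ is injective, then $m=n$ and $\theta$ is an
automorphism. Proposition~\ref{prop:section}, applied to
$\varphi\circ\theta^{-1}$, shows that $\varphi$ is conjugate to
$\iota\circ\theta$. Finally, $\theta$ is conjugate to $\id$ or, when $n=6$, to
$\nu_6$.
\end{proof}

\section{From virtual braid groups to virtual braid groups}\label{sec:VV}

\begin{lem}\label{lem:three}
Let $n\ge3$, let $g=u\,\tau_1^{\varepsilon}$ with $u\in F_{1,2}$ and
$\varepsilon\in\{0,1\}$, and let $h=(\tau_1\tau_2)\,g\,(\tau_1\tau_2)^{-1}$. If
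$ghg=hgh$, then $g\in\{1,\tau_1,\delta_{1,2}^{\pm1},\delta_{2,1}^{\pm1}\}$.
\end{lem}

\begin{proof}
We may assume $u\ne1$. Let $u_{i,j}\in F_{i,j}$ be obtained from $u$ by
substituting $\delta_{i,j}$ for $\delta_{1,2}$ and $\delta_{j,i}$ for
$\delta_{2,1}$. Then $w\,u_{i,j}\,w^{-1}=u_{w(i),w(j)}$ for $w\in\Sym_n$, and
$h=u_{2,3}\,\tau_2^{\varepsilon}$. After moving the $\tau_i$ to the right, the
relation $ghg=hgh$ reads
\begin{align}
u_{1,2}\,u_{2,3}\,u_{1,2}&=u_{2,3}\,u_{1,2}\,u_{2,3}
&&\text{if }\varepsilon=0,\label{eq:zero}\\
u_{1,2}\,u_{1,3}\,u_{2,3}&=u_{2,3}\,u_{1,3}\,u_{1,2}
&&\text{if }\varepsilon=1.\label{eq:one}
\end{align}
These equations take place in the free product $K[C_1]*K[C_2]$ given by
\eqref{eq:blocks}. Each of $F_{1,2}$, $F_{1,3}$, $F_{2,3}$ has one generator in
each free factor. So the expression of $u_{i,j}$ as an alternating product of
non-trivial powers of $\delta_{i,j}$ and $\delta_{j,i}$ is its normal form in the
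free product. Let $\ell\ge1$ be the number of these syllables.

Suppose $\ell\ge2$. On each side of the equation, consecutive terms lie in groups
$F_{i,j}$ which intersect trivially. Hence the two syllables meeting at a junction
either lie in different free factors or merge into one non-trivial syllable. As
$\ell\ge2$, no syllable is at two junctions, and the first syllable of each side
is at none. The normal forms of the two sides therefore begin with a non-trivial
element of $F_{1,2}$ and of $F_{2,3}$ respectively. This contradicts
$F_{1,2}\cap F_{2,3}=\{1\}$.

Suppose $\ell=1$ and $\varepsilon=1$. Then $u_{1,2}$ and $u_{2,3}$ lie in one free
factor and $u_{1,3}$ in the other. Both sides of \eqref{eq:one} are in normal
form, and we reach the same contradiction.

Thus $\ell=1$ and $\varepsilon=0$, and \eqref{eq:zero} reads
$a^kb^ka^k=b^ka^kb^k$, where $u=a^k$, $k\ne0$, and $(a,b)$ is
$(\delta_{1,2},\delta_{2,3})$ or $(\delta_{2,1},\delta_{3,2})$. By
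Theorem~\ref{thm:lek}, $a$ and $b$ generate the group
$\langle a,b\mid aba=bab\rangle$, which has the representation
\[
a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The upper right entries of the images of $a^kb^ka^k$ and $b^ka^kb^k$ are $2k-k^3$
and $k$. Hence $k=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VV}]
Let $\psi:\VB_n\to\VB_m$ be a homomorphism. Suppose first that $\psi\circ\iota$ is
Abelian. The $\tau_i$ are conjugate in $\Sym_n$, so they have the same image, and
$\psi(\tau_i\tau_{i+1})=1$. By \eqref{eq:shift} the $\sigma_i$ also have the same
image. The image of $\psi$ is then generated by the commuting elements
$\psi(\sigma_1)$ and $\psi(\tau_3)$, so $\psi$ is Abelian.

Otherwise Theorem~\ref{thm:SV} gives $m=n$ and allows us to assume that
$\psi\circ\iota=\iota\circ\theta$, where $\theta=\id$, or $n=6$ and
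$\theta=\nu_6$. The map $\psi$ is now determined by $g=\psi(\sigma_1)$. Write
$g=uw$ with $u\in\KB_n$ and $w\in\Sym_n$. Since $\sigma_1$ centralizes
$Q=\Sym(\{3,\dots,n\})$, the element $g$ centralizes $\theta(Q)$. Applying
$\pi_K$, we see that $w$ centralizes $\theta(Q)$, and hence so does $u$. As
$n\ge5$, the centralizer of $Q$ in $\Sym_n$ is $\{1,s_1\}$. Thus
$w\in\{1,\theta(s_1)\}$.

If $\theta=\nu_6$, then $u=1$ by Lemma~\ref{lem:cent}\,(2). So $g=1$ or
$g=\nu_6(s_1)$, that is, $\psi=\iota\circ\nu_6\circ\pi_K$ or
$\psi=\iota\circ\nu_6\circ\pi_P$.

If $\theta=\id$, then $u\in F_{1,2}$ by Lemma~\ref{lem:cent}\,(1), and
$\psi(\sigma_2)=(\tau_1\tau_2)\,g\,(\tau_1\tau_2)^{-1}$ by \eqref{eq:shift}. The
braid relation between $\sigma_1$ and $\sigma_2$ and Lemma~\ref{lem:three} show
that $g$ is one of
\[
1,\qquad\tau_1,\qquad\delta_{1,2},\qquad\delta_{2,1},\qquad
\delta_{1,2}^{-1},\qquad\delta_{2,1}^{-1}.
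\]
Accordingly $\psi$ is $\iota\circ\pi_K$, $\iota\circ\pi_P$, $\id$, $\zeta_1$,
$\zeta_2$ or $\zeta_1\circ\zeta_2$.
\end{proof}

\section{From virtual braid groups to symmetric groups}\label{sec:VS}

\begin{proof}[Proof of Theorem~\ref{thm:VS}]
Let $\psi:\VB_n\to\Sym_m$ be a non-Abelian homomorphism. Then $\iota\circ\psi$ is
non-Abelian, so $m=n$ and $\iota\circ\psi$ is conjugate to a map listed in
Theorem~\ref{thm:VV}. It cannot be of type (3), because its image is finite.
Composing with $\pi_K$ and using $\pi_K\circ\iota=\id$ gives the result.
\end{proof}

\end{document}
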